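\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bF{\mathbf{F}}
\newcommand\bG{\mathbf{G}}
\newcommand\id{\mathrm{id}}
\newcommand\eps{\varepsilon}
\newcommand\dom{\mathsf{dom}(\bF)}
\newcommand\func{\mathsf{func}(\bF)}
\newcommand\Sh{Sh(\bF)}
\newcommand\EF{\mathcal{E}(\bF)}
\newcommand\DF{\mathcal{D}(\bF)}
\newcommand\Eid[1]{\mathcal{E}_{\id}(\bF)^{#1}}
\newcommand\Did[1]{\mathcal{D}_{\id}(\bF)^{#1}}
\newcommand\Wt[1]{\mathsf{W}^{#1}}
\newcommand\St[1]{\mathsf{S}^{#1}}
\newcommand\ty[1]{\mathrm{(#1)}}
\newcommand\tV{\widetilde{V}}

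\title{Inverting the shift map in polar coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a class of flows with linear and homogeneous Hamiltonian singularities, S.~Maksymenko proved that the shift map parametrizes the identity component of the space of orbit preserving maps and is a homeomorphism or an infinite cyclic covering. On a compact manifold this component is therefore contractible or a homotopy circle. We give a short, self-contained proof of the whole theorem, including the description of the image. It rests on an explicit formula for the shift function in polar coordinates and on a continuity argument.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth vector field $F$ on a connected manifold $M$. We allow $M$ to be non-compact and to have a boundary, to which $F$ must be tangent. Write $\Sigma$ for the set of zeros of $F$ and $\bF:\dom\to M$ for its local flow. Let $\func$ be the set of smooth functions on $M$ whose graphs lie in $\dom\subset M\times\RR$. The \emph{shift map}
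\[
\varphi:\func\to C^\infty(M,M),\qquad \varphi(\alpha)(p)=\bF(p,\alpha(p)),
\]
produces maps that send every orbit into itself. Its image is denoted by $\Sh$.

Maksymenko studied this map in \cite{M03} and applied it to stabilizers of Morse functions in \cite{M06}. In \cite{Inv}, correcting \cite{M03}, he found a class $\mathcal F(M)$ of vector fields for which $\varphi$ is a covering of the identity component of the space of orbit preserving maps (Theorem~\ref{th:main} below). The proof extends over several papers. Near a Hamiltonian singularity the shift function is found in two stages: its Taylor series is realized by a version of Borel's theorem \cite{Jets}, and the flat remainder is treated in polar coordinates \cite{Ham}. In \cite{Inv} the local results are carried over to extensions of vector fields, and orbits that leave a chart and come back are controlled by isolating blocks and other specially built neighbourhoods. The image of $\varphi$ is determined in \cite{Im}, with the help of Newman's theorem on periodic transformations.

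Our purpose is to prove the theorem using only calculus and the basic theory of ordinary differential equations. Suppose that $G$ is a homogeneous vector field of degree $d$ with an isolated zero, and that $g(x)=\bG(x,\alpha(x))$ with $\alpha$ small. Put $x=\rho\omega$, where $|\omega|=1$. Then
\begin{equation}\label{eq:idea}
\rho^{d-1}\alpha(\rho\omega)=T\bigl(\omega,\;g(\rho\omega)/\rho\bigr),
\end{equation}
where $T$ is a fixed smooth function measuring time along the short orbit arcs that start on the unit sphere. Thus $\alpha$ is recovered from $g$ by $d$ divisions by $\rho$, and no reduction to the flat case is needed. Additional variables enter \eqref{eq:idea} only as parameters, which takes care of extensions. Moreover, the formula shows that as long as $\alpha$ is small, it is in fact much smaller. By continuity the orbit arcs in question never leave the chart, so no special neighbourhoods are needed either.

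Several ideas come from the earlier proof, although none of its results is assumed. The facts in \S\ref{sec:shift}, the first two formulas in \eqref{eq:inverse} and the final convexity argument go back to \cite{M03}. The reduction to a neighbourhood of the identity, the use of the hypotheses on regular orbits and the gluing follow \cite{Inv}. Polar coordinates and Hadamard's lemma were used in \cite{Ham} for maps infinitely tangent to the identity; see also \cite{Cen,KM}. The matching of Taylor terms in \S\ref{sec:image} adapts the formal step of \cite{Jets}. What we add is the use of \eqref{eq:idea} without any flatness assumption, for linear and Hamiltonian singularities at once, together with the continuity argument.

\subsection{Structure of the paper}
Elementary properties of $\varphi$ are collected in \S\ref{sec:shift}, and the theorem is stated in \S\ref{sec:main}. In \S\ref{sec:models} we fix local models and polar coordinates. The local inverses of $\varphi$, which are the subject of \cite{Inv}, are estimated in \S\ref{sec:open}. Independently of this, \S\ref{sec:image} replaces the appeal to \cite{Im}. The proof is completed in \S\ref{sec:proof}.

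\subsection{Preliminaries}
Smooth means $C^\infty$. The weak and strong Whitney topologies are denoted by $\Wt r$ and $\St r$, and $\St\infty$ is generated by all $\St r$ with $r<\infty$, see \cite[Ch.~2]{Hirsch}. We write $\|\cdot\|_r$ for the $C^r$ norm of a function on a compact coordinate domain. Let $\{V_i\}$ be a locally finite family of such domains whose interiors cover $M$. A base of $\St r$-neighbourhoods of a map is obtained by prescribing a $C^r$-neighbourhood of its restriction to each $V_i$. The letter $N$ stands for a Euclidean space, possibly a point, or a closed half-space.

\section{Shift map}\label{sec:shift}

Throughout the paper $\Sigma$ is nowhere dense. We put $\bF_t=\bF(\cdot,t)$ and use the notation $\varphi(\alpha)$ also for functions defined on a part of $M$. The set $\func$ is convex and $\St0$-open. The map $\varphi$ is continuous in all the Whitney topologies, since it composes the graph of $\alpha$ with a fixed smooth map.

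The identity $F\circ\bF_t=D\bF_t\cdot F$ and the chain rule give, for $f=\varphi(\alpha)$,
\begin{equation}\label{eq:diff}
Df(p)=D\bF_t(p)\circ\bigl(I+F(p)\otimes d_p\alpha\bigr),\qquad t=\alpha(p).
\end{equation}
The second factor has determinant $1+d\alpha(F)(p)$. Put
\[
\Gamma^+=\{\alpha\in\func: d\alpha(F)>-1\},\qquad K=\varphi^{-1}(\id_M).
\]
Then $\Gamma^+$ is convex, $K$ is an additive group, and the fibres of $\varphi$ are cosets of $K$. The first part of the next lemma is a weak form of Yorke's bound \cite{Yorke}.

\begin{lemma}\label{lm:kernel}
{\rm(1)} The periods of the regular periodic points in a compact set are bounded away from zero.

{\rm(2)} Either $K=0$, or $K=\ZZ\theta$ with $\theta>0$ and $d\theta(F)=0$. If $F$ has a non-closed orbit or a zero $z$ with $DF(z)=0$, then $K=0$.
\end{lemma}

\begin{proof}
In a chart containing the orbit arc from $p$ to $\bF_t(p)$ we have
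\[
\bF_t(p)-p=t\,C(p,t)F(p),\qquad C(p,t)=\int_0^1D\bF_{st}(p)\,ds .
\]
Since $C(p,0)=I$, the matrix $C(p,t)$ is invertible for small $t$, locally uniformly in $p$. This proves (1).

Suppose $\mu\in K$ vanishes at some point. By (1) it vanishes at all nearby regular points, hence on a neighbourhood. As $M$ is connected, $\mu=0$. So evaluation at any regular point $p$ embeds $K$ in the group $\{t:\bF_t(p)=p\}$, which is discrete, and is trivial if the orbit of $p$ is not closed. Hence $K$ is cyclic, its non-zero elements vanish nowhere, and they are constant on orbits. Finally, if $F(z)=0$ and $DF(z)=0$, then $C(z,t)=I$ for all $t$. For $\mu\in K$ the equality $\mu(p)C(p,\mu(p))F(p)=0$ then forces $\mu=0$ near $z$.
\end{proof}

\begin{lemma}\label{lm:lift}
Let $f_s$, $s\in[0,1]$, be a homotopy of smooth maps sending every orbit into itself, with $f_0=\id_M$. There is a unique continuous family of functions $\alpha_s$ on $M\setminus\Sigma$ such that $\alpha_0=0$ and $f_s=\varphi(\alpha_s)$ there. Each $\alpha_s$ is smooth.
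\end{lemma}

\begin{proof}
An orbit meets a flow box in at most countably many segments, so a path lying in both the orbit and the flow box stays in one segment. Hence for a regular point $p$ the path $s\mapsto f_s(p)$ has a unique lift $\alpha_s(p)$ through $t\mapsto\bF_t(p)$ starting at $0$. Given a regular point $p_0$, subdivide $[0,1]$ so that for $p$ near $p_0$ and $s\in[s_j,s_{j+1}]$ the point $f_s(p)$ lies in one flow box, with time coordinate $t_j$. For these $p$ and $s$ we have $\alpha_s=\alpha_{s_j}+t_j\circ f_s-t_j\circ f_{s_j}$. Continuity and smoothness follow by induction on $j$.
\end{proof}

\section{Main result}\label{sec:main}

The definitions in this section are those of \cite[\S\S2, 3]{Inv}.

\smallskip
{\bf Spaces of maps.}
Let $\EF$ consist of the smooth maps $M\to M$ that send every orbit into itself and are local diffeomorphisms at the points of $\Sigma$. Let $\DF$ be the set of immersions in $\EF$; for diffeomorphisms see Remark~\ref{rem:diff}. The $\Wt r$-path components of $\id_M$ in these spaces are $\Eid r$ and $\Did r$.

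\smallskip
{\bf Types of singularities.}
Below, $\nu$ is a positive smooth function. A field $\nu(x)Ax$ on $\RR^k$, where $A$ is a non-zero matrix, has \emph{type} $\ty L$. It has type $\ty{L1}$ if $A$ has an eigenvalue off the imaginary axis. It has type $\ty{L2}$, respectively $\ty{L3}$, if $A$ has a complex Jordan block of size at least $2$ whose eigenvalue is zero, respectively non-zero and imaginary. In the remaining cases $A$ is skew-symmetric in a suitable basis.

Let $h$ be a real homogeneous polynomial on $\RR^2$ having, up to proportionality, exactly $d+1\ge3$ distinct complex linear factors. Dividing $(-\partial_2h,\partial_1h)$ by the greatest common divisor of its components gives the \emph{reduced Hamiltonian} field $G$ of $h$. Its components are coprime and homogeneous of degree $d$, so $0$ is its only zero, and $dh(G)=0$. A field $\nu G$ has \emph{type} $\ty H$. It has type $\ty{HS}$ if $h$ has a real linear factor.

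A zero $z$ of $F$ has \emph{type} $\ty T'$ if, in some chart centred at $z$ with values in $\RR^k\times N$, the $\RR^k$-component of $F(x,y)$ depends only on $x$ and is a field of type $\ty T$. One also says that $F$ is a \emph{regular extension} of that field.

\begin{definition}\label{def:class}
A field $F$ belongs to $\mathcal F(M)$ if:
\begin{enumerate}
\item[(a)] it is tangent to $\partial M$, and $\Sigma$ is nowhere dense;
\item[(b)] every recurrent regular point is periodic, where $z$ is \emph{recurrent} if $\bF(z,t_n)\to z$ for some sequence with $|t_n|\to\infty$;
\item[(c)] at every periodic point $z$, either the germ of the first return map $R$ has finite order, or $T_zR$ has an eigenvalue of modulus $\ne1$;
\item[(d)] every zero $z$ has one of the types $\ty{L1}'$, $\ty{L2}'$, $\ty{L3}'$, $\ty H'$, or else $F$ is near $z$ a product of fields of type $\ty L$ and, possibly, of the zero field on $N$.
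\end{enumerate}
\end{definition}

This class contains the one in \cite{Inv}, where a zero at which $F$ is not a product of fields of types $\ty L$ and $\ty H$ must in addition be isolated. We do not need that restriction.

\begin{theorem}[Maksymenko \cite{Inv,Im}]\label{th:main}
Let $F\in\mathcal F(M)$.
\begin{enumerate}
\item[\rm(1)] $\Sh=\Eid1$ and $\varphi(\Gamma^+)=\Did1$. If every zero has type $\ty L'$ or $\ty{HS}'$, then also $\Sh=\Eid0$ and $\varphi(\Gamma^+)=\Did0$.
\item[\rm(2)] Assume that the zeros having neither type $\ty{L1}'$ nor type $\ty{L2}'$ lie in a compact set. Then, in the $\St\infty$ topologies, the maps
\[
\varphi:\func\to\Eid1,\qquad \varphi:\Gamma^+\to\Did1
\]
are both homeomorphisms or both $\ZZ$-coverings.
\item[\rm(3)] Let $M$ be compact. Then $\Did1\subset\Eid1$ is a homotopy equivalence, and these spaces have the homotopy type of a point or of a circle. They are contractible if $F$ has a non-closed orbit or a zero with vanishing linear part.
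\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:diff}
In \cite{Inv} the space $\DF$ is defined by immersions in \S2 and by diffeomorphisms in \S1. For compact $M$ the identity components in the theorem are the same under both definitions. Indeed, let $\alpha\in\Gamma^+$ and $s\in[0,1]$. On the orbit of a regular point $p$ the map $\varphi(s\alpha)$ is given by the increasing function $u_s(t)=t+s\alpha(\bF_t(p))$, and $u_s=(1-s)u_0+su_1$. So if $\varphi(\alpha)$ is onto, all the maps $\varphi(s\alpha)$ are diffeomorphisms. On a compact manifold $\varphi(\alpha)$ is onto because $\alpha$ is bounded.

On a non-compact manifold it need not be onto: take $F=d/dx$ on $\RR$ and $\alpha=\arctan x-x$. There the argument just given shows that (1) and (2) hold for diffeomorphisms once $\Gamma^+$ is replaced by $\{\alpha\in\Gamma^+:\varphi(\alpha)\text{ is onto}\}$.
\end{remark}

From now on $F\in\mathcal F(M)$.

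\section{Local models and polar coordinates}\label{sec:models}

{\bf Models.}
Let $z\in M$. After dividing $F$ by a positive function $\nu$, which we extend to $M$, we can find a chart $W\subset\RR^k\times N$ centred at $z$ in which $F(x,y)=(G(x),H(x,y))$ and $G$ is one of the following:
\begin{enumerate}
\item[(A)] $G=\partial/\partial x_1$ on $\RR$;
\item[(B)] $G=x_2\,\partial/\partial x_1$ on $\RR^2$;
\item[(C)] $G(x)=\lambda x$ on $\RR$ or on $\CC=\RR^2$, where $\lambda\neq0$;
\item[(D)] a reduced Hamiltonian field of degree $d\ge2$.
\end{enumerate}
In cases (A)--(C) we put $d=1$. Regular points have model (A), and points of type $\ty H'$ have model (D). Consider a point of type $\ty L'$ with matrix $A$. If $A$ has an eigenvalue $\lambda\ne0$, a non-zero linear form $x$ with $x\circ A=\lambda x$, real if $\lambda$ is real, gives (C). Otherwise $A$ is nilpotent, and independent forms with $x_1\circ A=x_2$ and $x_2\circ A=0$ give (B).

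The division by $\nu$ is harmless. The map
\[
(p,t)\mapsto\Bigl(p,\int_0^t\nu(\bF_s(p))\,ds\Bigr)
\]
is a diffeomorphism between the domains of the flows of $F$ and $F/\nu$. It fixes $M\times0$ and turns shift functions for $F$ into shift functions of the same maps for $F/\nu$. Lemmas~\ref{lm:estimate} and~\ref{lm:extend} are invariant under this substitution, so in their proofs we take $\nu=1$.

A \emph{box} at $z$ is a set $V=\{|x|\le\rho_0,\ |y|\le\rho_0\}\subset W$ with $0<\rho_0\le1$. Let $\bG$ be the local flow of $G$. If the orbit arc from $(x,y)$ to $\bF_t(x,y)$ stays in $W$, then the $x$-coordinate of its end is $\bG(x,t)$.

\smallskip
{\bf Polar coordinates.}
In cases (C) and (D) let $S$ be the unit sphere of $\RR^k$, which is a circle or a pair of points. Put
\[
\tV=[0,\rho_0]\times S\times\{|y|\le\rho_0\},\qquad
P:\tV\to V,\quad P(\rho,\omega,y)=(\rho\omega,y).
\]
Since $G$ is homogeneous of degree $d$,
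\begin{equation}\label{eq:hom}
\bG(\rho\omega,t)=\rho\,\bG(\omega,\rho^{d-1}t)\qquad(\rho>0).
\end{equation}
Since $G\ne0$ on $S$, the map $(\omega,t)\mapsto(\omega,\bG(\omega,t))$ embeds a neighbourhood of $S\times0$ in $S\times\RR^k$. Hence there are $c>0$ and a smooth function $T:S\times\RR^k\to\RR$ such that
\begin{equation}\label{eq:time}
T(\omega,\bG(\omega,t))=t\qquad\text{for }|t|\le c .
\end{equation}
In particular, $T(\omega,\omega)=0$. For a smooth function $u$ on $\tV$ define the Hadamard quotient
\[
\Delta u(\rho,\omega,y)=\int_0^1(\partial_\rho u)(t\rho,\omega,y)\,dt .
\]
Then $u=u|_{\rho=0}+\rho\,\Delta u$, $\Delta(\rho u)=u$, and $\|\Delta u\|_r\le\|u\|_{r+1}$.

For $\rho>0$ we have
\begin{equation}\label{eq:partial}
\partial/\partial x_i=\omega_i\,\partial_\rho+\rho^{-1}X_i,
\end{equation}
where $X_i$ is a vector field on $S$ (zero if $k=1$). If $u$ is smooth on $V$, then $X_i(u\circ P)$ vanishes at $\rho=0$, so
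$(\partial u/\partial x_i)\circ P=(\omega_i\partial_\rho+\Delta X_i)(u\circ P)$.
Each derivative of $u$ thus costs at most two derivatives of $u\circ P$, and
\begin{equation}\label{eq:norm}
\|u\|_r\le C_r\|u\circ P\|_{2r}\qquad\text{for }u\in C^\infty(V).
\end{equation}

\section{Openness of local shift maps}\label{sec:open}

The first lemma reduces the estimate of a shift function on a box to its value at the centre. The second lemma controls that value. Let $i_V$ be the inclusion $V\subset M$.

\begin{lemma}\label{lm:estimate}
Let $V$ be a box at $z$, let $r\ge0$, and let $\alpha_n\in C^\infty(V)$ be such that the maps $f_n=\varphi(\alpha_n)$ are defined and converge to $i_V$ in $C^{2r+d}$. In cases {\rm(A)--(C)} assume also that $\alpha_n(z)\to0$. Then $\|\alpha_n\|_r\to0$.
\end{lemma}

\begin{proof}
Take $c>0$ so small that $\bF(V\times[-c,c])\subset W$ and, in cases (C) and (D), that \eqref{eq:time} holds. For large $n$ we have $f_n(V)\subset W$. Let $g_n$ be the $x$-component of $f_n$ and $g_n^1$ its first coordinate.

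Suppose that $|\alpha_n|\le c$ on the scaled box $\sigma V$, where $0<\sigma\le1$. Then $g_n=\bG(x,\alpha_n)$ on $\sigma V$. Solving for $\alpha_n$, with \eqref{eq:hom} and \eqref{eq:time} in the last line, we obtain over $\sigma V$
\begin{equation}\label{eq:inverse}
\begin{aligned}
\alpha_n&=g_n-x_1&&\text{in case (A)},\\
\alpha_n&=\int_0^1\frac{\partial g_n^1}{\partial x_2}(x_1,tx_2,y)\,dt&&\text{in case (B)},\\
\alpha_n\circ P&=\Delta^{d-1}\bigl[T\bigl(\omega,\Delta(g_n\circ P)\bigr)\bigr]&&\text{in cases (C), (D)}.
\end{aligned}
\end{equation}
Denote the right-hand side by $\beta_n$. It is defined on the whole of $V$ or $\tV$, whatever the size of $\alpha_n$, and it does not depend on $\sigma$. The expression loses at most $d$ derivatives and vanishes when $g_n=x$. Therefore $\|\beta_n\|_{2r}\to0$.

Fix $n$ so large that $|\beta_n|<c$ everywhere and, in cases (A)--(C), $|\alpha_n(z)|<c$. In case (D) the latter inequality is automatic. Indeed, $z$ is a fixed point and $d\ge2$, so on a sufficiently small $\sigma V$ the orbit arcs from $p$ to $\bF(p,\alpha_n(p))$ stay in $W$ and $|\rho^{d-1}\alpha_n|\le c$. These two facts are all that \eqref{eq:inverse} requires, so $\alpha_n(z)$ is a value of $\beta_n$.

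Thus the set of $\sigma\in(0,1]$ such that $|\alpha_n|\le c$ on $\sigma V$ is non-empty, and it is clearly closed. It is also open, because for such $\sigma$ formula \eqref{eq:inverse} gives the strict inequality $|\alpha_n|<c$ on the compact set $\sigma V$. Hence \eqref{eq:inverse} holds over all of $V$. The lemma follows, by \eqref{eq:norm} in cases (C) and (D).
\end{proof}

Let $\Sigma^*$ be the set of zeros that have type $\ty H'$ but none of the types $\ty{L1}'$, $\ty{L2}'$, $\ty{L3}'$. In the rest of this section we use model (D) at the points of $\Sigma^*$ and models (A)--(C) at all other points.

\begin{lemma}\label{lm:centre}
Let $z\in M\setminus\Sigma^*$. Near $z$ there is a smooth function $\theta$, possibly zero, such that $\varphi(\theta)=\id$ and the following holds. If the $1$-jets at $z$ of maps $f_n=\varphi(\alpha_n)$ converge to that of the identity, then the distance from $t_n=\alpha_n(z)$ to $\theta(z)\ZZ$ tends to $0$.
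\end{lemma}

\begin{proof}
We take $\theta=0$ unless another choice is indicated.

{\bf Case 1:} \emph{$z$ is regular and not periodic.}
Since $\bF(z,t_n)\to z$, condition (b) shows that $t_n$ is bounded. The flow exists for a uniform time near $z$, so $\bF(z,t)$ is defined for every limit point $t$ of $t_n$. It equals $z$, whence $t=0$.

{\bf Case 2:} \emph{$z$ is periodic with least period $\ell$.}
Then $t_n=k_n\ell+o(1)$ with $k_n\in\ZZ$. The map $D\bF_\ell(z)$ induces $T_zR$ on $T_zM/\RR F(z)$, while the second factor in \eqref{eq:diff} induces the identity. Hence $(T_zR)^{k_n}\to I$. If $T_zR$ has an eigenvalue of modulus $\ne1$, then $k_n=0$ for large $n$.

Otherwise $R^j=\id$ for some $j\ge1$, by (c). Let $q$ be the order of $T_zR$, so that $q$ divides $k_n$ for large $n$. Following Bochner \cite{Bochner}, form in a chart the average $u=\frac1j\sum_{i=1}^{j}R^{qi}$. It is tangent to the identity, hence injective near $z$, and $u\circ R^q=u$. So $R^q=\id$. Let $\theta$ be the time of the $q$-th return to the transversal, extended to a flow box as a constant on each orbit segment. Then $\varphi(\theta)=\id$ and $\theta(z)=q\ell$.

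In the remaining cases $z$ is a zero. Put $A=DF(z)$. By \eqref{eq:diff}, $e^{t_nA}=Df_n(z)\to I$.

{\bf Case 3:} \emph{$z$ has type $\ty{L1}'$, $\ty{L2}'$ or $\ty{L3}'$.}
Either $A$ has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda\ne0$, and then $e^{t_n\operatorname{Re}\lambda}\to1$, or $A$ has a non-trivial Jordan block with some eigenvalue $\lambda$, and then $e^{t_n\lambda}\to1$ and $t_ne^{t_n\lambda}\to0$. In both cases $t_n\to0$.

{\bf Case 4:} \emph{$z$ is any other zero outside $\Sigma^*$.}
By (d), near $z$ the field is a product of fields $\nu_i(x_i)A_ix_i$, where $x_i\in\RR^{m_i}$, $A_i\ne0$ is skew-symmetric, and we may take $\nu_i(0)=1$. A zero factor, if present, plays no role. We work in a product of small balls, which is invariant.

The matrices $e^{tA_i}$ come arbitrarily close to $I$ at arbitrarily large times. So every point of the $i$-th ball, with the other coordinates set to zero, is recurrent, and by (b) it is fixed or periodic. Apply this to a point with non-zero projection to each rotation plane in the normal form of $A_i$. It follows that $e^{tA_i}$ is periodic, with least period $\ell_i$, say. In the $i$-th factor each $x_i$ then returns to itself after the time
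\[
\theta_i(x_i)=\int_0^{\ell_i}\frac{dt}{\nu_i(e^{tA_i}x_i)},\qquad \theta_i(0)=\ell_i .
\]
Every point of the product therefore moves by a linear flow on a torus and is recurrent. If all $A_ix_i\ne0$, the point is periodic by (b). Its period and $\theta_i(x_i)$ are both multiples of the least period of $x_i$, so all the ratios $\theta_i(x_i)/\theta_j(x_j)$ are rational. A smooth function that is rational on a dense open set has zero differential. Hence these ratios are the rational constants $\ell_i/\ell_j$.

Let $\ell$ be the least common multiple of the $\ell_i$. The function $\theta=(\ell/\ell_i)\theta_i$ does not depend on $i$, so $\varphi(\theta)=\id$. As $\theta(z)=\ell$ is the least period of $e^{tA}$, the assertion follows from $e^{t_nA}\to I$.
\end{proof}

\begin{corollary}\label{cor:local}
Every sufficiently small box $V$ at a point $z\in M$ has the following property. For all $r\ge0$ and $\eps>0$ there is a $C^{2r+d}$-neighbourhood $\mathcal N$ of $i_V$ such that, whenever $f\in\Sh$ and $f|_V\in\mathcal N$, we have $f|_V=\varphi(\beta)$ for some $\beta\in C^\infty(V)$ with $\|\beta\|_r<\eps$. Here $d=1$ unless $z\in\Sigma^*$.
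\end{corollary}

\begin{proof}
If $z\notin\Sigma^*$, take $V$ inside the domain of $\theta$. Suppose that the property fails along a sequence $\varphi(\alpha_n)|_V\to i_V$. If $z\in\Sigma^*$, this contradicts Lemma~\ref{lm:estimate}. Otherwise Lemma~\ref{lm:centre} gives integers $k_n$ with $(\alpha_n-k_n\theta)(z)\to0$, and we get the same contradiction from the functions $\alpha_n-k_n\theta$.
\end{proof}

\section{Image of the shift map}\label{sec:image}

\begin{lemma}\label{lm:extend}
Let $f_s$ be a $\Wt0$-path in $\EF$ with $f_0=\id_M$, let $\alpha_s$ be given by Lemma~\ref{lm:lift}, and let $z\in\Sigma$. Suppose that the path is $\Wt1$-continuous, or that $z$ has type $\ty L'$ or $\ty{HS}'$. Then $\alpha_1$ extends smoothly to a neighbourhood of $z$.
\end{lemma}

\begin{proof}
We use model (B) or (C) if $z$ has type $\ty L'$. Otherwise we use (D), with $G$ of type $\ty{HS}$ if possible. Since $f_s(z)=z$, there is a box $V$ with $f_s(V)\subset W$ for all $s$. Let $g_s$ be the $x$-component of $f_s$. We omit the index $s$ when $s=1$.

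For a regular point $p\in V$, the orbit arc from $p$ to $\bF(p,\alpha_s(p))$ is covered by the path $f_{s'}(p)$, $0\le s'\le s$, so it lies in $W$. Hence $g_s=\bG(x,\alpha_s)$ on $V\setminus\Sigma$. As $f_s$ fixes $\Sigma$, it follows that $g_s(x,y)=x$ whenever $G(x)=0$. By continuity it suffices to extend $\alpha$ from the dense set $\{G(x)\ne0\}$.

In case (B) the function $g^1-x_1$ vanishes for $x_2=0$, so $\alpha=(g^1-x_1)/x_2$ is smooth by Hadamard's lemma.

In cases (C) and (D) put $\hat g_s=\Delta(g_s\circ P)$ and $L_s(y)=D_xg_s(0,y)$. For $\rho>0$ put $\tau_s=\rho^{d-1}\,\alpha_s\circ P$. The map $\hat g_s$ is smooth on $\tV$, and by \eqref{eq:hom}
\begin{equation}\label{eq:hat}
\hat g_s=\bG(\omega,\tau_s)\quad\text{for }\rho>0,\qquad
\hat g_s=L_s(y)\,\omega\quad\text{for }\rho=0 .
\end{equation}

{\bf Step 1.} \emph{After shrinking $V$, the function $\tau$ extends smoothly to $\tV$. Its restriction to $\rho=0$ is independent of $\omega$ in case {\rm(C)} and is zero in case {\rm(D)}.}

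In case (C), $L(0)$ is a diagonal block of the invertible block triangular matrix $Df(z)$. So we may assume that $\hat g\ne0$ on $\tV$. For $\rho>0$ the function $\lambda\tau$ is a continuous logarithm of the smooth non-vanishing function $\hat g/\omega$, and therefore it extends smoothly to $\tV$. At $\rho=0$ we get $e^{\lambda\tau}=(L(y)\omega)/\omega$. This settles the case $k=1$. For $k=2$ fix $y$ and write $L(y)\omega=a\omega+b\bar\omega$, so that $e^{\lambda\tau}=a+b\omega^{-2}$. Differentiating along $S$ at a maximum of $\tau$ gives $b=0$. Hence $\tau$ is constant on $S$.

In case (D), the flow $\bG$ preserves $h$, so \eqref{eq:hat} gives $h\circ L_s(y)=h$. The real linear maps preserving $h$ form a finite group. Indeed, they are invertible because $h$ has non-proportional linear factors, they permute the $d+1\ge3$ complex lines on which $h$ vanishes, and one that preserves each of these lines is a scalar, hence $\pm I$.

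Suppose that the path is $\Wt1$-continuous. Then $\hat g_s$ is jointly continuous and $L_s(y)=I$ for all $s$. So $T(\omega,\hat g_s)=0$ at $\rho=0$, and after shrinking $V$ we have $|T(\omega,\hat g_s)|<c$ on $\tV$ for all $s$. By \eqref{eq:time} and \eqref{eq:hat}, $|\tau_s|$ never equals $c$. Since $\tau_0=0$, we get $|\tau|<c$.

Suppose instead that $h$ vanishes on a real line. This line consists of $0$ and two orbits of $G$. So $g(\cdot,y)$, and with it $L(y)$, preserves both closed rays of the line and both closed half-planes bounded by it. Thus $L(y)$ has positive eigenvalues. Being of finite order, it equals $I$. As before we may assume that $|\tau|\neq c$ on the connected set $\{\rho>0\}$. For $\omega_0\in S$ on the line, $t\mapsto\bG(\omega_0,t)$ is a homeomorphism onto an open ray, so \eqref{eq:hat} gives $\tau(\rho,\omega_0,0)\to0$ as $\rho\to0$. Again $|\tau|<c$ everywhere.

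In both situations $\tau=T(\omega,\hat g)$, which is smooth on $\tV$ and vanishes at $\rho=0$.

{\bf Step 2.} \emph{For every $n\ge1$ there are $\gamma_n\in C^\infty(V)$ and $u_n\in C^\infty(\tV)$ such that}
\begin{equation}\label{eq:approx}
\rho^{d-1}\,(\alpha-\gamma_n)\circ P=\rho^nu_n\qquad(\rho>0).
\end{equation}

By Step 1 we can take $\gamma_1=\tau|_{\rho=0}$, which is a function of $y$, and $u_1=\Delta\tau$. Assume \eqref{eq:approx} for some $n$. The map $\bG(g,-\gamma_n)$ is defined and smooth in $(x,y)$ near $x=0$. For $x\ne0$ it equals $\bG(x,\alpha-\gamma_n)$, that is,
\[
\rho\,\bG(\omega,\rho^nu_n)=\rho\omega+\rho^{n+1}u_n(0,\omega,y)\,G(\omega)+O(\rho^{n+2}).
\]
Define $a(\rho\omega,y)=\rho^{n+1-d}u_n(0,\omega,y)$ for $\rho>0$. By Taylor's formula, $Q=aG$ is a homogeneous polynomial map of degree $n+1$ in $x$.

It follows that $a$ is itself a polynomial in $x$, and is zero if $n+1<d$. This is clear for $k=1$. For $k=2$ we have $Q_1G_2=Q_2G_1$ with $G_1$ and $G_2$ coprime, so $G_1$ divides $Q_1$. The coefficients of $a$ are smooth in $y$, because they are fixed linear combinations of finitely many of its values on $S$. Now $\gamma_{n+1}=\gamma_n+a$ and $u_{n+1}=\Delta u_n$ satisfy \eqref{eq:approx} for $n+1$.

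{\bf Step 3.}
Consider a function of the form $\rho^ju$ with $j\ge1$ and $u\in C^\infty(\tV)$. Extended by zero to $x=0$, it is continuous on $V$. By \eqref{eq:partial} its partial derivatives have the same form with $j-1$ in place of $j$. So it is of class $C^{j-1}$ on $V$. Now \eqref{eq:approx} shows that $\alpha$ has a $C^{n-d}$ extension to $V$ for every $n\ge d$. These extensions coincide, so they give a smooth one.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

{\bf Statement (1).}
Let $\alpha\in\func$. By \eqref{eq:diff}, $s\mapsto\varphi(s\alpha)$ is a $\Wt1$-path in $\EF$ from $\id_M$ to $\varphi(\alpha)$. It lies in $\DF$ if $\alpha\in\Gamma^+$.

Conversely, let $f_s$ be a path in $\EF$ starting at $\id_M$. We assume it to be $\Wt1$-continuous, or only $\Wt0$-continuous if all zeros have type $\ty L'$ or $\ty{HS}'$. By Lemmas~\ref{lm:lift} and~\ref{lm:extend} and the density of $M\setminus\Sigma$, the function $\alpha_1$ extends to some $\alpha\in\func$, and $f_1=\varphi(\alpha)$.

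Suppose also that all $f_s$ are immersions, and let $p$ be regular. By \eqref{eq:diff} the functions $t\mapsto t+\alpha_s(\bF_t(p))$ have nowhere vanishing derivatives. They are thus strictly monotone, they depend continuously on $s$, and the one with $s=0$ is increasing. So all are increasing, and $d\alpha(F)(p)>-1$. On $\Sigma$ we have $d\alpha(F)=0$. Hence $\alpha\in\Gamma^+$.

\smallskip
{\bf Statement (2).}
We first show that $\varphi:\func\to\Sh$ is open at $0$. Choose a locally finite family of boxes $V_i$ as in Corollary~\ref{cor:local} whose interiors cover $M$. By hypothesis $\Sigma^*$ lies in a compact set, so only finitely many of the boxes are centred in $\Sigma^*$. Hence the corresponding numbers $d_i$ have a finite maximum $d$.

Take a basic $\St\infty$-neighbourhood of zero,
\[
\mathcal M=\{\beta\in\func:\ \|\beta|_{V_i}\|_r<\eps_i\text{ for all }i\}.
\]
By Lemma~\ref{lm:kernel}(1) we may decrease the $\eps_i$ so that no regular point of $V_i$ has a period in $(0,2\eps_i]$. Corollary~\ref{cor:local} gives an $\St{2r+d}$-neighbourhood of $\id_M$ in $\Sh$, every element $f$ of which satisfies $f|_{V_i}=\varphi(\beta_i)$ with $\|\beta_i\|_r<\eps_i$ for all $i$. A regular point $p\in V_i\cap V_j$ returns to itself after the time $|\beta_i(p)-\beta_j(p)|<2\max(\eps_i,\eps_j)$, so this time is zero. By density the $\beta_i$ agree on the overlaps of the interiors of the boxes. They define a function $\beta\in\mathcal M$ with $\varphi(\beta)=f$. Thus $\varphi(\mathcal M)$ is a neighbourhood of $\id_M$ in $\Sh$.

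Now let $\alpha\in\func$ be arbitrary. The formula $q(f)(p)=\bF(f(p),-\alpha(p))$ defines an $\St\infty$-continuous map $q$ from a neighbourhood of $\varphi(\alpha)$ in $\Sh$ to $\Sh$. It sends $\varphi(\alpha)$ to $\id_M$, and $q(f)=\varphi(\beta)$ implies $f=\varphi(\alpha+\beta)$. So $\varphi$ is open at $\alpha$ as well.

Therefore $\varphi:\func\to\Eid1$ is a continuous open surjection whose fibres are cosets of $K$. If $K=0$, it is a homeomorphism. Otherwise $K=\ZZ\theta$ by Lemma~\ref{lm:kernel}(2). Fix $p_0\in M$. For each $\alpha$, the translates by $K$ of the open set $\{\beta:|\beta(p_0)-\alpha(p_0)|<\theta(p_0)/2\}$ are disjoint, so $\varphi$ is a $\ZZ$-covering. Since $d\theta(F)=0$, the set $\Gamma^+$ is $K$-invariant. So in both cases $\Gamma^+=\varphi^{-1}(\Did1)$, and the same conclusion holds for $\varphi|_{\Gamma^+}$.

\smallskip
{\bf Statement (3).}
For compact $M$, the set $\func$ is the Fr\'echet space $C^\infty(M,\RR)$. If $K=0$, then $\Eid1$ and $\Did1$ are homeomorphic to convex sets, hence contractible. By Lemma~\ref{lm:kernel}(2) this covers the last assertion.

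If $K=\ZZ\theta$, let $Z=\{\alpha:\alpha(p_0)=0\}$. The homeomorphism $(\alpha,t)\mapsto\alpha+t\theta$ from $Z\times\RR$ to $C^\infty(M,\RR)$ carries $(Z\cap\Gamma^+)\times\RR$ onto $\Gamma^+$. By (2) it identifies the inclusion $\Did1\subset\Eid1$ with
\[
(Z\cap\Gamma^+)\times\RR/\ZZ\ \subset\ Z\times\RR/\ZZ .
\]
Both $Z\cap\Gamma^+$ and $Z$ are convex and contain $0$, so both spaces deformation retract onto the circle $0\times\RR/\ZZ$. \qed

\begin{remark}
The compactness hypothesis in (2) served only to bound the degrees of the Hamiltonian models at the points of $\Sigma^*$. It can be replaced by the assumption that these degrees are bounded. In particular, it is unnecessary when there are no zeros of type $\ty H'$.
\end{remark}

\end{document}
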